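\documentclass[journal,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\def\calX{\mathcal{X}}
\def\calY{\mathcal{Y}}
\def\etaKL{\eta_{\mathrm{KL}}}
\def\eqdef{\triangleq}

\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}
\title{A Side-Information Proof that Binary Inputs Achieve the Strong Data Processing Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ordentlich and Polyanskiy showed, by an extreme-point argument, that the strong data processing constant of a channel is the supremum of the constants of its binary-input subchannels. We give a direct proof. For any two input distributions there is side information that narrows the input down to two letters and yet has the same law under both. Conditioning on it proves the theorem, for every $f$-divergence.
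\end{abstract}

Let $K=P_{Y|X}$ be a channel from a countable alphabet $\calX$ to an arbitrary alphabet $\calY$, and write $K\circ P$ for the output law produced by the input law $P$. The best constant in the strong data processing inequality (SDPI) for $K$ is~\cite{ag76}
\begin{equation}\label{eq:def}
\etaKL=\sup_{P,Q:\ 0<D(P\|Q)<\infty}\frac{D(K\circ P\|K\circ Q)}{D(P\|Q)}\,,
\end{equation}
where an empty supremum is read as zero. Background and applications can be found in~\cite{pw17}.

The following theorem is due to Ordentlich and Polyanskiy~\cite{op22}. Their proof maximizes a convex function over a section of the simplex, as do the recent extensions to R\'enyi-type divergences~\cite{veg26,yadav26}. We replace that optimization by a single conditioning step.

\begin{theorem}\label{thm:main}
The supremum in~\eqref{eq:def} is unchanged if $P$ and $Q$ are required to be supported on a common set of two letters.
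\end{theorem}

\begin{proof}
Call the restricted supremum $\eta$, and fix any $P,Q$ with $0<D(P\|Q)<\infty$. The positive and negative parts of $P-Q$ have the same mass $t>0$, so
\[
P-Q=t(\alpha-\beta),
\]
where $\alpha$ is a distribution on $\calX_+\eqdef\{P\ge Q\}$ and $\beta$ is a distribution on $\calX_-\eqdef\{P<Q\}$. Draw $A\sim\alpha$ and $B\sim\beta$ independently of the input $X$, and pair $X$ with a decoy from the other side:
\[
Z\eqdef\begin{cases}(X,B),& X\in\calX_+,\\ (A,X),& X\in\calX_-.\end{cases}
\]
Then $Z$ has the same law $\mu$ whether $X\sim P$ or $X\sim Q$, since the two probabilities of $Z=(a,b)$ differ by
\begin{equation}\label{eq:cancel}
(P-Q)(a)\,\beta(b)+\alpha(a)\,(P-Q)(b)=t\alpha(a)\beta(b)-t\alpha(a)\beta(b)=0.
\end{equation}
For $\mu(z)>0$ let $P^z$ and $Q^z$ be the two conditional laws of $X$ given $Z=z$. Both are supported on the two letters of $z$, and so
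\begin{equation}\label{eq:chain}
D(K\circ P\|K\circ Q)\le\sum_z\mu(z)D(K\circ P^z\|K\circ Q^z)\le\eta\sum_z\mu(z)D(P^z\|Q^z)=\eta D(P\|Q).
\end{equation}
The first step is convexity of divergence and the second is the definition of $\eta$.\footnote{Convexity for a countable mixture is the data processing inequality for the map $(Y,Z)\mapsto Y$. Each $D(P^z\|Q^z)$ is finite because their average is $D(P\|Q)$. If one of them is zero, so is the corresponding output divergence, by data processing.} The last holds because $P^z(x)/Q^z(x)=P(x)/Q(x)$ whenever $P^z(x)>0$, by Bayes' rule and~\eqref{eq:cancel}.
\end{proof}

\medskip
The idea of passing to two-point pairs with the same likelihood ratio as $(P,Q)$ is shared with~\cite{op22}. There such a pair is found by introducing a Lagrangian, showing that it is convex on the set of pairs with that ratio, moving to an extreme point, and identifying the extreme points. Here~\eqref{eq:cancel} makes these steps unnecessary. No maximizer has to exist either. This matters for infinite $\calX$, where that set need not be compact and the extreme-point argument requires a further step.

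Two-point decompositions themselves are classical. Birnbaum~\cite{birnbaum61} showed that every experiment with two hypotheses is a mixture of experiments with two outcomes. Our weights are those of the standard decomposition of a centered law into centered two-point laws, used in randomized Skorokhod embedding (see~\cite{obloj04,pinelis09}), applied to $P/Q-1$ under $Q$. The splitting $P-Q=t(\alpha-\beta)$ is also the usual route to Dobrushin's formula for the contraction of total variation~\cite{dobrushin56}. The contribution of this note is only to observe that this decomposition, realized as side information, yields Theorem~\ref{thm:main} at once. None of the results just mentioned is assumed in the proof.

The variable $Z$ depends on neither the channel nor the divergence, so it serves for all $f$-divergences too. For a convex $f:(0,\infty)\to\mathbb{R}$ with $f(1)=0$, recall that $D_f(P\|Q)=\sum_x\phi(P(x),Q(x))$, where $\phi(p,q)=qf(p/q)$ for $p,q>0$ and
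\[
\phi(0,q)=q\lim_{u\downarrow0}f(u),\qquad \phi(p,0)=p\lim_{u\to\infty}\frac{f(u)}{u},\qquad 0\cdot\infty=0.
\]
On a general alphabet one integrates $\phi$ of the densities. Every $D_f$ satisfies the data processing inequality~\cite[Theorem~7.4]{pw25}. The next statement was conjectured in~\cite[Open Problem~7.4]{ckz98} and is Theorem~2 of~\cite{op22}.

\begin{theorem}\label{thm:f}
The supremum of $D_f(K\circ P\|K\circ Q)/D_f(P\|Q)$ over pairs with $0<D_f(P\|Q)<\infty$ is unchanged if $P$ and $Q$ are required to be supported on a common set of two letters.
\end{theorem}

\begin{proof}
Only the equality in~\eqref{eq:chain} has to be checked again. Adding a multiple of $u-1$ to $f(u)$ does not change $D_f$, so assume $\phi\ge0$. Let $W(z|x)$ be the conditional law of $Z$ given $X$. Then $\mu(z)P^z(x)=W(z|x)P(x)$, and likewise for $Q$. Since $\phi(cp,cq)=c\,\phi(p,q)$ for $c\ge0$,
\[
\sum_z\mu(z)D_f(P^z\|Q^z)=\sum_{x,z}W(z|x)\,\phi(P(x),Q(x))=D_f(P\|Q),
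\]
as required.
\end{proof}

\medskip
In particular, pairs with $P\not\ll Q$, which can have finite $f$-divergence, need no separate treatment.

We close with three further uses of the same $Z$. First, both theorems hold for any standard Borel $\calX$ and $\calY$. Take $\calX_\pm$ to be a Hahn decomposition for $P-Q$. The law of $Z$ under $P$ is $P|_{\calX_+}\otimes\beta+\alpha\otimes P|_{\calX_-}$, which differs from its law under $Q$ by $t\,\alpha\otimes\beta-t\,\alpha\otimes\beta=0$. The two joint laws of $(X,Z)$ thus share both the marginal of $Z$ and the kernel from $X$ to $Z$. These two facts give, respectively, the two equalities in
\[
\int D_f(P^z\|Q^z)\,\mu(dz)=D_f(P_{X,Z}\|Q_{X,Z})=D_f(P\|Q),
\]
and~\eqref{eq:chain} follows with integrals in place of sums.

Second, let $F$ be a concave function on an interval, and suppose that $D_f(K\circ P\|K\circ Q)\le F(D_f(P\|Q))$ for all two-point pairs of finite divergence. Using this bound in the middle of~\eqref{eq:chain} and then applying Jensen's inequality extends it to all pairs of finite divergence. This recovers the statement on concave envelopes in~\cite{op22}.

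Third, we recover the binary reduction for the post-SDPI, also from~\cite{op22}. Suppose that $I(U;X)\le\eta I(U;Y)$ for all Markov chains $X-Y-U$ with $P_{Y|X}=K$ and two-valued $X$. Consider such a chain with arbitrary $X$ and with $I(U;X)>0$. For fixed $P_{X,Y}$ the supremum of $I(U;X)/I(U;Y)$ is approached by binary $U$~\cite[Theorem~4]{pw17}, so let $U\in\{0,1\}$. Generate $Z$ from $X$ as above, with $P=P_{X|U=0}$ and $Q=P_{X|U=1}$. Then $Z-X-Y-U$ is a Markov chain, and $Z$ is independent of $U$ by~\eqref{eq:cancel}. Hence
\[
I(U;X)=I(U;X|Z)\le\eta I(U;Y|Z)=\eta I(U;Y).
\]

\end{document}
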